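# Distances, intermediate states and optimal pathways in the topological space of long folded chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** The circuit topology of a folded chain changes when neighboring contact sites exchange places. The associated distances and optimal pathways have been explored by enumeration and by message passing without error bounds. Here we treat chains with a large number $M$ of contacts rigorously. The exchange distance is NP-hard to approximate within some constant factor, but a linear assignment gives it within a factor of two. Two random topologies are at exchange distance of order $M^{3/2}\sqrt{\ln M}$, and not $M\ln M$ as previously suggested. The distance between their topology matrices has the same order. The entropy of the intermediate topologies of a reaction is obtained in linear time from a binned contact map, with an error that vanishes for large $M$. Finally, we solve the minimum evolution problem asymptotically for random boundary configurations and subquadratic path lengths, and give an approximation scheme for longer paths.

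## I. Introduction

Proteins, RNA and chromosomes are linear chains held in shape by contacts. Circuit topology describes such a chain by recording whether each pair of contacts is in parallel, in series, or crossed [1]. To compare folds, or to follow a change of fold, one needs to know how far apart two topologies are and what lies between them.

Mashaghi and Ramezanpour [2] introduced distances for this purpose and posed the problem of finding a pathway of minimum energy. They solved instances with up to six contacts by exhaustive search. For larger systems they used the Bethe approximation, which takes time of order $TM^6$ for a pathway of $T$ steps and has no guarantee of accuracy. They left larger sizes and better approximations as the main challenge.

Related graphs appear in combinatorics. Geodesics between perfect matchings are understood when any two pairs may exchange partners [3]. The graph of adjacent exchanges was studied by Avni [4], and its analogue for cycles by Adin, Bagno and Roichman [5], who bound the diameter. The closest hardness result we know concerns the swap distance between elections up to relabeling, which is NP-complete for four voters [6]. That problem involves four separate linear orders, whereas a chain carries one order in which each label occurs twice. Volumes of exchange balls are known for permutations [7], where they do not depend on the center. For chains we will find a strong dependence.

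In this article we regard each contact as a point in the plane and compare topologies by matching these points. This determines the complexity and the typical size of the distances. It also gives algorithms with proved error bounds for counting intermediate topologies and for finding optimal pathways. The results are stated in Secs. III and IV, and their proofs are in the appendices.

## II. Definitions

We follow the notation of Ref. [2]. A configuration $\mathsf L$ is a perfect matching of the sites $1,\dots,2M$ into $M\ge3$ links $(i_l,j_l)$, with $i_l<j_l$. Two links are parallel ($p$) if their intervals are nested, in series ($s$) if the intervals are disjoint, and crossed ($x$) otherwise. These states form a symmetric matrix $\mathsf A$, and $N_p,N_s,N_x$ count the pairs of each kind. A module $qm$ consists of $m$ links on consecutive sites with all pairs in state $q$. A modular configuration is a concatenation of modules.

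A local change of type II (LC-II) exchanges two adjacent endpoints of different links. It alters the state of exactly one pair, by $x\leftrightarrow p$ or $x\leftrightarrow s$. A coarse-grained step is a set of LC-II, possibly empty, in which no link takes part twice. We study three distances:

- $D_{II}$ is the least number of LC-II connecting two configurations.
- $D_{III}$ is the least number of link pairs on which the two matrices differ, over all one-to-one assignments of the links.
- $D_{cg}$ is the least number of coarse-grained steps connecting two configurations.

A random configuration is uniform over the $(2M-1)!!$ possibilities, and $\langle\cdot\rangle$ denotes expectation. We write $f\asymp g$ if $f/g$ lies between two positive constants for large $M$. The letter $C$ denotes an absolute constant that may change from line to line.

## III. Distance measures

An assignment $\sigma$ of the links of $\mathsf L$ to those of $\mathsf L'$ induces a permutation $\pi$ of the sites, taking left endpoints to left endpoints and right to right. Let $K(\sigma)$ be the number of inversions of $\pi$, and put
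$$W=\min_\sigma\sum_i|\pi(i)-i|,\qquad B=\min_\sigma\max_i|\pi(i)-i| .$$
These are the costs of a linear and a bottleneck assignment between two sets of $M$ points in the plane. Both are metrics and can be computed in time $O(M^3)$. They control the distances through
$$D_{III}\le D_{II}=\min_\sigma K(\sigma),\qquad \tfrac12W\le D_{II}\le W,\qquad B\le D_{cg}\le 6B. \tag{1}$$

The first inequality holds because an LC-II alters one pair. A path of LC-II defines an assignment with no more inversions than steps. Conversely, bubble sort realizes $\sigma$ in $K(\sigma)$ steps, and it never exchanges the two ends of a link because they are not inverted. The analogous formula for cycles is in Ref. [5].

The bounds involving $W$ follow from the Diaconis–Graham inequality $K\le\sum_i|\pi(i)-i|\le2K$ [8]. Its combination with linear assignment is familiar from rank aggregation [9].

An endpoint moves at most one site in a coarse-grained step, so $B\le D_{cg}$. For the last bound we use Panova's theorem [10]: a permutation with displacements at most $B\ge1$ is a product of at most $2B-1$ layers of disjoint adjacent transpositions. In each layer we discard the transpositions of two ends of one link, which have no effect. Each remaining transposition shares a link with at most two others, so the layer splits into three coarse-grained steps.

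### A. Complexity of computing the distances

Equation (1) gives, in polynomial time, a path at most twice as long as the shortest one. This factor cannot be brought arbitrarily close to one unless P = NP.

**Result 1.** *From a simple cubic graph $\Gamma$ with $m$ edges one can construct, in polynomial time, configurations with*
$$D_{II}(\mathsf L,\mathsf L')=5m-2\,\mathrm{maxcut}(\Gamma). \tag{2}$$
*Deciding whether $D_{II}\le T$ is NP-complete, and for some $\epsilon_0>0$ it is NP-hard to approximate $D_{II}$ within a factor $1+\epsilon_0$. Computing $D_{III}$ is NP-hard even for modular configurations.*

The construction is in Appendix A. Each edge is represented by two links that must trade partners at one of their two ends. Trades made at the same place on the chain share some exchanges, and this couples the choices.

### B. Distance of two random configurations

It was suggested in Ref. [2] that the typical $D_{II}$ would grow as $M\ln M$ if the connectivity graph resembles a random graph, so that few coarse-grained steps would suffice. The same work estimated $D_{III}/\binom M2$ as $0.371$, $0.316$, $0.294$ and $0.289$ for $M=10,20,30,40$. The true asymptotic behavior is as follows.

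**Result 2.** *For two independent random configurations,*
$$\langle D_{II}\rangle\asymp\langle D_{III}\rangle\asymp M^{3/2}\sqrt{\ln M},\qquad \langle D_{cg}\rangle\asymp M^{1/2}(\ln M)^{3/4}. \tag{3}$$
*For $D=D_{II}$ or $D_{III}$, the probability that $|D-\langle D\rangle|\ge yM^{3/2}$ is at most $2e^{-y^2/16}$ for every $y>0$.*

Thus the random-graph estimate is too small by a factor $\sqrt{M/\ln M}$. The normalized matrix distance has no positive limit and decays as $\sqrt{\ln M/M}$. Moreover, with probability tending to one, the assignment that attains $W$ is within a constant factor of optimal for $D_{III}$.

The logarithms come from the classical theorems on random matching in the plane [11–14]. The lower bound on $D_{III}$ needs a separate argument, because the matrix does not record the positions of the links. Appendix B replaces the position of a link by the numbers of links that cross it and that are in series with it.

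## IV. Minimum evolution problem

A topological reaction is a path of $T$ steps from $\mathsf L_0$ to $\mathsf L_T$. As in the dynamical partition functions of Ref. [2], a path may revisit configurations. We first count the configurations that such paths can visit and then optimize their energy.

### A. Number of intermediate topologies

Cut the chain into consecutive blocks of $r$ sites, the last possibly shorter, and let $r_\mu$ be the size of block $\mu$. The binned contact map $n_{\mu\nu}$, with $\mu\le\nu$, counts the links from block $\mu$ to block $\nu$. The configurations with the same map as $\mathsf L$ form one orbit under permutations within blocks. Their number is therefore
$$\Omega_r(\mathsf L)=\frac{\prod_\mu r_\mu!}{\prod_{\mu\le\nu}n_{\mu\nu}!\;\prod_\mu2^{n_{\mu\mu}}}. \tag{4}$$
After a bucket sort of the links, $\ln\Omega_r$ is obtained in $O(M)$ arithmetic operations.

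Let $V(\mathsf L,d)$ be the number of configurations within $D_{II}$-distance $d$ of $\mathsf L$. Let $\mathcal N(t)$ be the number of configurations that occur at time $t$ on some path of $T$ coarse-grained steps from $\mathsf L_0$ to $\mathsf L_T$.

**Result 3.** *For every configuration $\mathsf L$ and integer $r\ge1$,*
$$0\le\ln V(\mathsf L,Mr)-\ln\Omega_r(\mathsf L)\le CM. \tag{5}$$
*If $D_{cg}(\mathsf L_0,\mathsf L_T)\le(1-\epsilon)T$ with $0<\epsilon\le1$, then for $1\le t\le T/2$,*
$$|\ln\mathcal N(t)-\ln\Omega_t(\mathsf L_0)|\le CM/\epsilon. \tag{6}$$
*For $T/2\le t<T$ the same holds with $\Omega_{T-t}(\mathsf L_T)$.*

For fixed $\epsilon$, the entropy $S(t)=\ln\mathcal N(t)/(M\ln M)$ is thus found in linear time with error $O(1/\ln M)$, uniformly in the boundary configurations. To this accuracy it depends only on the nearer boundary.

Appendix C proves Result 3 and evaluates Eq. (4) in two cases. For $1\le r\le2M$,
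$$\begin{aligned}\langle\ln\Omega_r\rangle&=M\ln\min(r^2,M)+O(M)&&\text{for a random configuration},\\ \ln\Omega_r&=M\ln r+O(M)&&\text{for a bounded number of modules}.\end{aligned} \tag{7}$$
Up to $O(M)$, these are the largest and the smallest values that any configuration can have. Under the hypotheses of Eq. (6), with fixed $\epsilon$ and $t\asymp M^\alpha$, we obtain $S\to\min(2\alpha,1)$ in probability from a random start, and $S\to\min(\alpha,1)$ from a modular start.

Equations (5) and (7) also describe accessibility. For a configuration with boundedly many modules, a ball of radius $\eta M^2$ contains an exponentially small fraction of the space when $\eta$ is a small enough constant. Such a configuration is at distance of order $M^2$ from almost all others, far above the value in Eq. (3). The advantage of modular over all-$s$ and all-$p$ configurations, seen at $M=6$ in Ref. [2], does not affect the leading order of $\ln V$.

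### B. Optimal pathways

We now consider paths with one LC-II per step. Each step changes $N_x$ by $\pm1$, so all paths between given boundaries have the same parity. Since a path can be lengthened by going back and forth, one of length $T$ exists exactly when $T-D_{II}$ is even and nonnegative. By Result 1, even deciding whether there is a path to optimize is NP-hard.

Two energies were used in Ref. [2]. One counts the transitions $x\to p,s$. This count equals $[T+N_x(0)-N_x(T)]/2$ on every path, so it needs no optimization. The other is
$$\mathcal E=-\mathcal N_p,\qquad \mathcal N_p=\sum_{t=1}^{T-1}N_p(t).$$
Let $\mathcal N_p^*$ be the maximum of $\mathcal N_p$ over paths of length $T$. For random boundaries, Result 2 shows that typically no path exists when $T\ll M^{3/2}\sqrt{\ln M}$. Above this scale the problem has an explicit solution.

**Result 4.** *Let $\mathsf L_0,\mathsf L_T$ be independent random configurations. Let $M^{3/2}\sqrt{\ln M}\ll T\ll M^2$, with $T$ increased by one if parity requires it. With probability tending to one,*
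$$\mathcal N_p^*=\frac{TM^2}{6}+\Big(\frac14+o(1)\Big)T^2, \tag{8}$$
*and a randomized algorithm finds a path of exactly $T$ steps attaining Eq. (8) in time $O(M^3)$.*

The first term is the value of $N_p$ in a random configuration, multiplied by $T$. The second is the largest conceivable gain. It requires almost every step of the first half to create a parallel pair and almost every step of the second half to destroy one.

Longer paths can be treated for arbitrary boundaries if a small excess of length is tolerated.

**Result 5.** *Fix $0<\epsilon<1$. Suppose that $T\ge\epsilon M^2$ and that a path of length $T$ exists. In time polynomial in $M$ and $T$ one can find a path with the same boundaries, length between $T$ and $(1+16\epsilon)T$, and $\mathcal N_p\ge\mathcal N_p^*-14\epsilon TM^2$.*

Both algorithms are given in Appendix D.

## V. Discussion

The space of circuit topologies behaves like a space of planar point sets under optimal transport. The links of a random configuration fill a two-dimensional region and are about $\sqrt M$ sites apart. The links of a modular configuration lie on a few line segments. This difference of dimension accounts for the factor of two in Eq. (7), and for the scales $M^{3/2}$ and $M^2$ of the distances.

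The results have several limits. We have not determined the constants in Eq. (3) or the best approximation factor for $D_{II}$. The error in $S(t)$ decays only logarithmically, so Eq. (4) is not a substitute for enumeration at small $M$. It counts the possible intermediates and does not give their weights at finite temperature. The degree of the polynomial in Result 5 grows as $\epsilon$ decreases. As in Ref. [2], we have not required configurations to be realizable in three dimensions.

## VI. Conclusion

We have determined the hardness and the typical size of distances between circuit topologies, and given controlled approximations for the intermediates and the energy of a topological reaction. The entropy formula needs only a binned contact map, which is also the form in which chromosome conformation data are reported. Natural next steps are to allow the creation and removal of contacts, and to treat ensembles that favor short links.

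## Appendix A: Details of the reductions

**Construction.** Give each vertex $v$ of $\Gamma$ a block of six consecutive sites $v_1,\dots,v_6$. Separate successive blocks by a spacer of $12m$ sites, filled in both configurations with links $(i,i+1)$. Number the edges at each vertex $1,2,3$. An edge $uv$ with number $k$ at $u$ and number $h$ at $v$ contributes the links
$$\{u_k,v_h\},\ \{u_{k+3},v_{h+3}\}\ \text{ to }\mathsf L,\qquad \{u_k,v_{h+3}\},\ \{u_{k+3},v_h\}\ \text{ to }\mathsf L'.$$

There are two ways to assign the first pair to the second. One transposes $v_h$ and $v_{h+3}$ and fixes the two sites at $u$. The other does the opposite. We orient the edge toward the vertex where the transposition occurs.

At a vertex of indegree $d$, the block is permuted by $d$ of the transpositions $(14),(25),(36)$:

| $d$ | Permutations of the block | Inversions |
|---|---|---|
| 0 | 123456 | 0 |
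| 1 | 423156, 153426, 126453 | 5 |
| 2 | 453126, 426153, 156423 | 8 |
| 3 | 456123 | 9 |

Call a vertex *mixed* if $d$ is 1 or 2. The number of inversions is $3d$, plus 2 if the vertex is mixed. An orientation together with the identity on the spacers therefore gives
$$K=3m+2\,\#\{\text{mixed vertices}\}\le5m. \tag{A1}$$

**No other assignment is better.** An optimal assignment has $K\le5m$, so it moves each endpoint by at most $5m$ sites. An edge link is longer than $12m$. Its image is thus longer than $2m$ and is not a spacer link. Neither endpoint can reach another block. Since $\Gamma$ is simple, the image belongs to the same edge. Hence the assignment defines an orientation, and the inversions inside the blocks already amount to the value in Eq. (A1).

**Orientations and cuts.** Given a cut $(U,U')$, orient the cut edges from $U$ to $U'$ and the others arbitrarily. A mixed vertex is then the head of an uncut edge in $U$ or the tail of an uncut edge in $U'$. So there are at most as many mixed vertices as uncut edges.

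Conversely, given an orientation, let $U$ consist of the vertices with $d\le1$ and $U'$ of the rest. Charge an edge inside $U$ to its head, which has indegree exactly one. Charge an edge inside $U'$ to its tail, which has outdegree exactly one. This maps the uncut edges injectively to mixed vertices.

The least number of mixed vertices is therefore $m-\mathrm{maxcut}(\Gamma)$, which proves Eq. (2).

Maximum cut in simple cubic graphs is NP-hard to approximate within some constant factor greater than one [15]. By Eq. (2), a relative error $\epsilon$ in $D_{II}$ gives an error at most $5\epsilon m/2\le5\epsilon\,\mathrm{maxcut}(\Gamma)$ in the cut. This proves the hardness statements for $D_{II}$. An assignment is a certificate for membership in NP.

**The matrix distance.** We use 3-Partition, as has been done for graph similarity [16]. Given positive integers $a_1,\dots,a_{3k}$ in unary with sum $kb$, it is NP-hard to decide whether they split into $k$ groups of sum $b$ [17]. Let $\mathsf L$ consist of the modules $pa_1,\dots,pa_{3k}$, and let $\mathsf L'$ consist of $k$ modules $pb$.

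Every assignment has at least $N_p(\mathsf L')-N_p(\mathsf L)$ mismatches. Equality holds exactly when every parallel pair of $\mathsf L$ stays parallel, that is, when each module of $\mathsf L$ is sent into a single module of $\mathsf L'$. This is possible exactly when the splitting exists.

## Appendix B: Details of the typical distances

For sets $X,Y$ of $n$ points in the plane, let $w(X,Y)$ be the least total $\ell^1$ length of a matching between them. Let $w_\infty(X,Y)$ be the least possible $\ell^\infty$ length of its longest edge. We use two published theorems, for independent samples $X,Y$ of $n\ge2$ independent points with a common law on the unit square.

- **(AKT)** For the uniform law, $\langle w\rangle\asymp\sqrt{n\ln n}$ [11]. For every law, $\langle w\rangle\le C\sqrt{n\ln n}$. This extension is due to Talagrand; see Theorem 3 of Ref. [12].
- **(LS)** For the uniform law, let $\rho(X)$ be the least $s$ such that the empirical measure of $X$ can be transported to the uniform measure with no displacement above $s$. Then $\langle\rho\rangle\asymp n^{-1/2}(\ln n)^{3/4}$ [13, 14].

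### 1. Upper bound and concentration

Take independent points $Z_l=(a_l,b_l)$, $l=1,\dots,M$, from a law on the triangle $0<a<b<1$ with continuous marginal distribution functions. Replacing the $2M$ coordinates by their ranks gives a configuration. The uniform law gives a random configuration, because it amounts to pairing $2M$ independent uniform numbers.

Let $g$ be the average of the two marginal distribution functions. For the uniform law, $g(y)=y$. Let $\xi$ be the largest absolute difference between the rank of a coordinate $y$ and $2Mg(y)$. The Dvoretzky–Kiefer–Wolfowitz inequality, applied to each marginal, gives $\langle\xi\rangle\le C\sqrt M$.

For two independent samples $Z,Z'$ from the same law, apply $g$ to both coordinates of every point. Then
$$W\le2M\,w\big(g(Z),g(Z')\big)+2M(\xi+\xi').$$
By (AKT), uniformly in the law,
$$\langle W\rangle\le CM^{3/2}\sqrt{\ln M}. \tag{B1}$$
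Together with Eq. (1), this bounds $\langle D_{II}\rangle$ and $\langle D_{III}\rangle$ from above.

Moving one point $Z_l$ creates at most $4M$ inversions, so it changes either distance by at most $4M$. McDiarmid's bounded-difference inequality for the $2M$ points gives the tail bound in Result 2.

### 2. Lower bound on the matrix distance

Take the uniform law. Let $\mathbf d_l\in\mathbb Z^2$ record the numbers of links that cross $l$ and that are in series with $l$. Given $Z_l$, the components of $\mathbf d_l$ are binomial and its mean is $(M-1)\Phi(Z_l)$, where
$$\Phi(a,b)=\big(2(b-a)(1-b+a),\ a^2+(1-b)^2\big).$$
Each variance is at most $M/4$, so $\langle\|\mathbf d_l-(M-1)\Phi(Z_l)\|_1\rangle\le\sqrt M$.

Under any assignment $\sigma$, a mismatched pair contributes at most 2 to $\|\mathbf d_l-\mathbf d'_{\sigma(l)}\|_1$ for each of its two links. Hence $4D_{III}\ge w(\mathbf d,\mathbf d')$. With $X=\Phi(Z)$ and $Y=\Phi(Z')$, the triangle inequality gives
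$$4\langle D_{III}\rangle\ge(M-1)\langle w(X,Y)\rangle-2M^{3/2}. \tag{B2}$$

The Jacobian of $\Phi$ is $4(1-2b+2a)(1-a-b)$, which is nonzero at $(1/4,1/2)$. By the inverse function theorem, the law of $\Phi(Z_l)$ dominates a multiple of the uniform law on some small square $Q$. It is therefore a mixture in which that uniform law has a fixed weight $\theta>0$.

Generate $X$ from this mixture, and let $n$ be the number of points drawn from the uniform component. Form $\tilde X$ by redrawing those $n$ points in $Q$ and keeping the others. Then $\tilde X$ has the same law as $X$ and is independent of $Y$, so
$$\langle w(X,\tilde X)\rangle\le2\langle w(X,Y)\rangle .$$
By Kantorovich duality, $w$ depends only on the difference of the two counting measures. The common points of $X$ and $\tilde X$ thus cancel, leaving two independent uniform samples of size $n$ in $Q$.

Since $n$ is binomial with mean $\theta M$, (AKT) gives $\langle w(X,\tilde X)\rangle\ge C^{-1}\sqrt{M\ln M}$ for large $M$. Equation (B2) now gives the lower bound for $D_{III}$, and hence for $D_{II}$.

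### 3. The coarse-grained distance

For the uniform law, $|B-2Mw_\infty(Z,Z')|\le\xi+\xi'$. By Eq. (1), it suffices to show that $\langle w_\infty\rangle\asymp M^{-1/2}(\ln M)^{3/4}$.

Cut the triangle along a median and the unit square along a diagonal, and map the halves affinely so that the maps agree on the cut. The resulting map is bi-Lipschitz and preserves uniformity. We may therefore work with uniform samples $X,Y$ in the square. The upper bound follows from $w_\infty\le\rho(X)+\rho(Y)$ and (LS).

For the lower bound, fix $X$ with $\rho(X)\ge8/\sqrt M$ and set $s=\rho(X)/2$. By Hall's theorem for measures, some $A\subset X$ has a closed $s$-neighborhood $A^s$ in the square of area less than $|A|/M$. As $A^s$ is not the whole square, some point is at distance exactly $3s/4$ from $A$. The open ball of radius $s/4$ around that point lies in $A^s\setminus A^{s/2}$ and has area at least $s^2/16\ge1/M$ within the square.

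The number of points of $Y$ in $A^{s/2}$ is therefore binomial with mean below $|A|-1$. The median of a binomial variable is at most its mean rounded up. So with probability at least $1/2$ there are fewer than $|A|$ such points, and then $w_\infty>s/2$. It follows that $\langle w_\infty\rangle\ge\langle\rho\rangle/8-1/\sqrt M$, and (LS) completes the proof of Result 2.

## Appendix C: Details of the entropy estimate

### 1. A counting bound

Call a pair of blocks $c=(\mu,\nu)$ a cell. We claim that for $\kappa\ge0$ and $\Lambda=36\cdot2^\kappa$,
$$\#\{\mathsf L':W(\mathsf L,\mathsf L')\le\kappa Mr\}\le(2\Lambda^2)^M\,\Omega_r(\mathsf L). \tag{C1}$$

Take such an $\mathsf L'$ and an assignment attaining $W$. Let $z_l\in\mathbb Z^2$ be the change in the cell of link $l$. An endpoint that moves $d$ sites changes its block index by at most $1+d/r$, so $\sum_l\|z_l\|_1\le(\kappa+2)M$.

The function $f(z)=2^{-\|z\|_1}/9$ is a probability distribution on $\mathbb Z^2$, and
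$$\prod_lf(z_l)\ge\Lambda^{-M}. \tag{C2}$$
These products sum to one over all sequences $(z_l)$. Hence at most $\Lambda^M$ sequences can occur, and at most $\Lambda^M$ contact maps $n'$.

Let $n_{cc'}$ count the links sent from cell $c$ to cell $c'$. A multinomial probability is at most one, so for each $c$,
$$\frac{n_c!}{\prod_{c'}n_{cc'}!}\prod_{c'}f(c'-c)^{n_{cc'}}\le1 .$$
Multiplying over $c$ and using Eq. (C2), we obtain
$$\prod_cn_c!\le\Lambda^M\prod_{c,c'}n_{cc'}!\le\Lambda^M\prod_{c'}n'_{c'}! .$$
Equation (4) then gives $\Omega_r(\mathsf L')\le(2\Lambda)^M\Omega_r(\mathsf L)$. Summing over the possible maps proves Eq. (C1).

### 2. Proof of Result 3

Two configurations with the same map at scale $r$ are related by an assignment that keeps every endpoint in its block. Therefore
$$D_{II}\le\sum_\mu\binom{r_\mu}2\le Mr,\qquad W\le2Mr,\qquad D_{cg}\le6(r-1). \tag{C3}$$
This gives the lower bound in Eq. (5). The upper bound is Eq. (C1) with $\kappa=2$.

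A coarse-grained step moves at most $M$ endpoints, each by one site. Every intermediate at time $t$ is thus within $W$-distance $Mt$ of $\mathsf L_0$. Equation (C1) with $r=t$ and $\kappa=1$ gives the upper bound on $\mathcal N(t)$.

For the lower bound, put $D=D_{cg}(\mathsf L_0,\mathsf L_T)$ and $s=\lceil tD/T\rceil$. Let $\mathsf L_*$ be the configuration at step $s$ of a shortest coarse-grained path, and set
$$h=\min\{t-s,\ (T-t)-(D-s)\}.$$
The first entry is nonnegative and exceeds $\epsilon t-1$. The second is at least $(T-t)(1-D/T)\ge\epsilon t$. Since empty steps are allowed, every configuration within $D_{cg}$-distance $h$ of $\mathsf L_*$ is an intermediate at time $t$.

Let $r=1+\lfloor h/6\rfloor$, so that $r\ge\epsilon t/6$. By Eq. (C3), $\mathcal N(t)\ge\Omega_r(\mathsf L_*)$. On the other hand, the $\Omega_t(\mathsf L_0)$ configurations sharing the map of $\mathsf L_0$ at scale $t$ are all within $W$-distance $2Mt+Ms\le(18/\epsilon)Mr$ of $\mathsf L_*$. Equation (C1) with $\kappa=18/\epsilon$ gives
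$$\Omega_t(\mathsf L_0)\le e^{CM/\epsilon}\,\Omega_r(\mathsf L_*)\le e^{CM/\epsilon}\,\mathcal N(t).$$
This proves Eq. (6). The case $t\ge T/2$ follows by reversing time.

### 3. Random and modular configurations

For $r\le2M$, Stirling's formula gives
$$\ln\Omega_r=2M\ln r-\sum_cn_c\ln n_c+O(M). \tag{C4}$$
Since $n_c\le r$ and $\Omega_r\le(2M-1)!!$, every configuration satisfies
$$M\ln r-CM\le\ln\Omega_r\le M\ln\min(r^2,M)+CM. \tag{C5}$$

Label the links of a random configuration at random. Given one link, another is uniform over $\binom{2M-2}2$ pairs of sites, of which at most $r^2$ lie in the same cell. Hence $\langle\sum_cn_c^2\rangle\le M+r^2$. Jensen's inequality gives
$$\Big\langle\sum_cn_c\ln n_c\Big\rangle\le M\ln(1+r^2/M).$$
With Eqs. (C4) and (C5), this proves the first line of Eq. (7). Markov's inequality, applied to the deficit from the upper bound in Eq. (C5), gives the stated convergence in probability.

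Along a module, both endpoints of the links vary monotonically. A module of $m$ links therefore occupies at most $3+4m/r$ cells, and $k$ modules occupy at most $(6k+4)M/r$ cells. By convexity, $\sum_cn_c\ln n_c\ge M\ln[r/(6k+4)]$. This proves the second line of Eq. (7).

## Appendix D: Details of the evolution algorithms

### 1. Random boundary configurations

All asymptotic estimates in this subsection hold with probability tending to one.

**Upper bound.** A random configuration has $\langle N_p\rangle=M(M-1)/6$. In the representation of Appendix B, one point changes $N_p$ by at most $M$. The standard deviation is therefore $O(M^{3/2})=o(T)$. Since a step changes $N_p$ by at most one, every path satisfies
$$N_p(t)\le M^2/6+\min(t,T-t)+o(T),$$
uniformly in $t$. Summing gives the upper bound in Eq. (8).

**The ascent.** Represent $\mathsf L_0$ by uniform points $(a_l,b_l)$ in the triangle. An algorithm can produce them by attaching the order statistics of $2M$ uniform numbers to the sites. Fix $0<\eta<1$ and define $\delta>0$ by $\delta^2M^2=(1-\eta)T/2$. Then $\delta\to0$ and $\delta M\to\infty$.

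Let $I$ be the set of links with $a_l<\delta<b_l$, so that $|I|=(2+o(1))\delta M$. Define
$$\Psi(a,b)=\begin{cases}(\delta(1-b),\,b)&\text{if }a<\delta<b,\\(a,b)&\text{otherwise},\end{cases}$$
and let $\mathsf L_0^+$ be the configuration given by the points $\Psi(a_l,b_l)$. In $\mathsf L_0^+$ all links of $I$ are mutually parallel.

Pass from $\mathsf L_0$ to $\mathsf L_0^+$ by bubble sort. Only endpoints below $\delta$ move, and the steps are of two kinds.

1. A step may exchange the left endpoints of two links in $I$. This happens once for each initially crossed pair in $I$, and it raises $N_p$ by one. Given $I$, its points are uniform in a rectangle, so their relative order is a uniform permutation. The number of these steps is therefore $(1+o(1))|I|^2/4=(1-\eta)T/2+o(T)$.

2. A step may exchange the left endpoint of a link in $I$ with an endpoint of a link lying entirely below $\delta$. The expected number of these steps is at most $2M^2(2\delta)\delta^2\le2\delta T$, so their number is $o(T)$.

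The ascent thus has length $(1-\eta)T/2+o(T)$, and along it $N_p(t)=M^2/6+t+o(T)$. We construct an ascent from $\mathsf L_T$ to $\mathsf L_T^+$ in the same way.

**Joining the ascents.** The configurations $\mathsf L_0^+$ and $\mathsf L_T^+$ come from independent samples of one law with continuous marginals. Equation (B1) is uniform in the law, so $W(\mathsf L_0^+,\mathsf L_T^+)=o(T)$. Linear assignment followed by bubble sort joins them in $o(T)$ steps.

Concatenate the first ascent, this junction, and the reversed second ascent. The total length is $(1-\eta)T+o(T)<T$ and has the parity of $T$. We spend the remaining steps performing and undoing one LC-II at $\mathsf L_0^+$. The resulting path has
$$N_p(t)\ge M^2/6+\min\{t,\ T-t,\ (1-\eta)T/2\}-o(T),$$
and hence $\mathcal N_p\ge TM^2/6+(1-\eta^2)T^2/4-o(T^2)$. Letting $\eta\to0$ sufficiently slowly proves Result 4.

### 2. Arbitrary boundary configurations

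The method is in the spirit of additive approximation schemes for dense assignment problems [18]. If $M<\epsilon^{-2}$, the number of configurations is bounded and exact dynamic programming applies. Otherwise put
$$r=\lceil\epsilon^2M\rceil,\qquad h=\lceil\epsilon M^2\rceil,\qquad\gamma=Mr\le2\epsilon^2M^2 .$$
There are at most $k=\lceil2/\epsilon^2\rceil$ blocks, and hence at most $(M+1)^{k^2}$ contact maps. Let $\mathcal R$ contain $\mathsf L_0$, $\mathsf L_T$ and one configuration for each map. By Eq. (C3), every configuration is within $D_{II}$-distance $\gamma$ of $\mathcal R$.

**Approximate distances.** For two members of $\mathcal R$, enumerate the at most $(M+1)^{k^4}$ tables $n_{cc'}$ whose margins are their contact maps. Choose one assignment for each table, and let $\hat D$ be the least value of $K$ found.

Two assignments with the same table differ by permutations of the links within cells, applied before and after. Each such permutation induces at most $\gamma$ inversions, and inversion numbers are subadditive. Hence $D_{II}\le\hat D\le D_{II}+2\gamma$.

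**Dynamic programming.** Divide $[0,T]$ into $J=\lceil T/h\rceil\le2T/h$ intervals of integer lengths $h_j\le h$. Among sequences $\mathsf R_0=\mathsf L_0,\mathsf R_1,\dots,\mathsf R_J=\mathsf L_T$ in $\mathcal R$ satisfying
$$\hat D(\mathsf R_{j-1},\mathsf R_j)\le h_j+4\gamma,$$
find one that maximizes $F=\sum_{j=1}^Jh_jN_p(\mathsf R_j)-N_p(\mathsf L_T)$. This takes polynomial time.

Rounding an optimal path to $\mathcal R$ at the division points gives an admissible sequence. Since $N_p$ changes by at most one per LC-II, the maximum satisfies $F\ge\mathcal N_p^*-T(h+\gamma)$.

**The output path.** Join successive $\mathsf R_j$ by bubble sort, using the assignments that attain $\hat D$. Add back-and-forth steps where needed, so that leg $j$ has length between $h_j$ and $h_j+4\gamma$. The total length then lies between $T$ and $T+4\gamma J\le(1+16\epsilon)T$.

On leg $j$ we have $N_p\ge N_p(\mathsf R_j)-h-4\gamma$. Using this for $h_j$ of its steps and $N_p\ge0$ for the others, we obtain
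$$\mathcal N_p\ge F-T(h+4\gamma)\ge\mathcal N_p^*-T(2h+5\gamma)\ge\mathcal N_p^*-14\epsilon TM^2 .$$
This proves Result 5.

## References

[1] A. Mashaghi, R. J. van Wijk and S. J. Tans, Structure **22**, 1227 (2014).

[2] A. Mashaghi and A. Ramezanpour, *Distance measures and evolution of polymer chains in their topological space*, arXiv:1509.00444 (2015).

[3] R. H. Jennings, Sém. Lothar. Combin. **74**, B74e (2017).

[4] A. Avni, *Matchings and permutations*, M.Sc. thesis, Bar-Ilan University (2013).

[5] R. M. Adin, E. Bagno and Y. Roichman, *Conjugating full cycles by adjacent transpositions: diameter and sorting time*, arXiv:2601.12597 (2026).

[6] P. Faliszewski, P. Skowron, A. Slinko, K. Sornat, S. Szufa and N. Talmon, *How similar are two elections?*, arXiv:2601.19716 (2026).

[7] C. Mao, J. Weed and P. Rigollet, *Minimax rates and efficient algorithms for noisy sorting*, arXiv:1710.10388 (2017).

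[8] P. Diaconis and R. L. Graham, J. R. Stat. Soc. B **39**, 262 (1977).

[9] C. Dwork, R. Kumar, M. Naor and D. Sivakumar, Proc. 10th Int. Conf. on World Wide Web, 613 (2001).

[10] G. Panova, Proc. Amer. Math. Soc. **140**, 3805 (2012); arXiv:1007.1760.

[11] M. Ajtai, J. Komlós and G. Tusnády, Combinatorica **4**, 259 (1984).

[12] S. G. Bobkov and M. Ledoux, *A simple Fourier analytic proof of the AKT optimal matching theorem*, arXiv:1909.06193; Ann. Appl. Probab. **31**, 2567 (2021).

[13] T. Leighton and P. Shor, Combinatorica **9**, 161 (1989).

[14] M. Talagrand, *Upper and Lower Bounds for Stochastic Processes*, 2nd ed. (Springer, 2021), Chap. 4.

[15] P. Alimonti and V. Kann, Theor. Comput. Sci. **237**, 123 (2000); P. Berman and M. Karpinski, Proc. ICALP, LNCS **1644**, 200 (1999).

[16] M. Grohe, G. Rattan and G. J. Woeginger, *Graph similarity and approximate isomorphism*, Proc. MFCS (2018).

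[17] M. R. Garey and D. S. Johnson, *Computers and Intractability* (Freeman, 1979).

[18] S. Arora, A. Frieze and H. Kaplan, Math. Program. **92**, 1 (2002).
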